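\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\Ent{\operatorname{Ent}}\def\bx{\mathbf x}\def\by{\mathbf y}

\begin{document}

\title[Schr\"odinger--Newton systems in convex traps]{Global uniqueness of positive normalized solutions for Schr\"odinger--Newton systems in convex traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger--Newton system in a convex trap which has a centre, for instance an even trap, but need not be radial.

In dimension two we prove that, for every such trap and every strength of the attraction, there is exactly one positive normalized solution. It minimizes the energy and is nondegenerate.

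In dimension three we treat a class of traps containing anisotropic harmonic potentials and hard convex walls. There is exactly one positive solution for each negative chemical potential, and at most one positive normalized solution of nonpositive energy. This proves the uniqueness conjecture of Feliciangeli and Seiringer for the Pekar functional on convex domains with a centre, whenever the minimal energy is nonpositive.

The proofs are not perturbative. They rest on a hidden convexity of Gibbs measures attached to the system.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\in\{2,3\}$ and let $\Omega$ be $\R^N$ or a subdomain. We consider
\begin{equation}\label{main}
\begin{cases}
-\Delta u+P(x)u=a\psi u+\mu u,\quad -\Delta\psi=\frac{u^2}{2},\quad u>0&\text{in }\Omega,\\
u=0\text{ on }\partial\Omega,\qquad \int_\Omega u^2=1.
\end{cases}
\end{equation}
The trap $P$ and the interaction $a>0$ are given, and the chemical potential $\mu$ is unknown. Unless stated otherwise, $\psi=\psi_u:=\frac12\Phi*u^2$, where $\Phi=-\frac1{2\pi}\log|x|$ if $N=2$ and $\Phi=\frac1{4\pi|x|}$ if $N=3$. Solutions are sought in $X=\{u\in H^1_0(\Omega):\int Pu^2<\infty\}$. They are critical points, on the unit sphere of $L^2$, of
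\[
E_a(u)=\int_\Omega\big(|\nabla u|^2+Pu^2\big)-\frac a2D(u),\qquad D(u)=\int_\Omega\psi_uu^2 .
\]
The system describes Pekar's polaron and self-gravitating bosons.

Without a trap, uniqueness is well understood. For $N=3$ it is due to Lieb \cite{Lieb} and Ma--Zhao \cite{MZ}, and nondegeneracy is proved in \cite{Len,WW}. For $N=2$ see \cite{CW,BCV}, and for recent results on Choquard equations see \cite{FLZ,XZZ}. All these proofs pass through radial symmetry.

For nonradial traps, the known results are asymptotic. Luo, Peng and Wang \cite{LPW} proved local uniqueness of semiclassical peak solutions. Guo, Luo, Wang and Yang \cite{GLWY}, whose paper is our starting point, studied \eqref{main} in $\R^3$ as $a\to\infty$. They proved existence and local uniqueness of solutions concentrating at suitable points of a critical surface of $P$. In the plane, Guo, Liang and Li \cite{GLL} proved uniqueness of minimizers of large mass for a logarithmic potential.

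It is natural to ask whether a trap with a single convex well carries only one positive solution when no parameter is large. This question also arises for the confined polaron, where Frank and Seiringer \cite{FrS} take uniqueness and nondegeneracy of the minimizer as assumptions. Feliciangeli and Seiringer \cite{FeS} verified them for balls and conjectured that convexity of the domain implies uniqueness. For the local Lane--Emden equation, the corresponding question in planar convex domains was settled only recently \cite{BCDT,CLPZZ}.

We make the following assumption.

\medskip
\noindent$(P)$ \emph{$\Omega$ is open and convex, and $P:\R^N\to[0,\infty)$ is convex. Either $\Omega$ is bounded, or $P(x)\to\infty$ as $|x|\to\infty$ in $\Omega$. Both $\Omega$ and $P$ are invariant under a closed group $\Gamma\subset O(N)$ whose only fixed vector is $0$.}
\medskip

The main example is $\Gamma=\{\pm I\}$. No smoothness, strict convexity or reflection symmetry is required. Our first result answers the question for all such planar traps.

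\begin{Thm}\label{th1}
Let $N=2$ and assume $(P)$. For every $a>0$, problem \eqref{main} has exactly one solution $(u,\mu)$. It minimizes $E_a$ on the unit sphere of $L^2$. It is nondegenerate: if $\varphi\in X$, $\int u\varphi=0$ and
\begin{equation}\label{lin}
-\Delta\varphi+(P-a\psi_u-\mu)\varphi-a\big(\Phi*(u\varphi)\big)u\in\R u,
\end{equation}
then $\varphi=0$.
\end{Thm}

In dimension three we need a further assumption.

\medskip
\noindent$(\tilde P)$ \emph{$P(x)=\langle Bx,x\rangle+P_0(x)$, where both terms are $\Gamma$-invariant, $B\ge0$ is a symmetric matrix, and either $P_0\equiv0$ or $\log P_0$ is convex and Lipschitz.}
\medskip

This covers all anisotropic harmonic traps, and $P=0$ on every bounded convex domain with a centre. When $\Omega$ is bounded, the next two theorems also hold for the Dirichlet potential $\psi_u=\frac12(-\Delta_\Omega)^{-1}u^2$.

\begin{Thm}\label{th2}
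Let $N=3$ and assume $(P)$ and $(\tilde P)$. For every $\lambda>0$ the problem
\begin{equation}\label{free}
-\Delta w+(P+\lambda)w=\psi_ww,\qquad w>0,\quad w\in X,
\end{equation}
has exactly one solution $w_\lambda$. Moreover, $\theta(\lambda)=\lambda\|w_\lambda\|_2^2/D(w_\lambda)$ is strictly increasing.
\end{Thm}

\begin{Thm}\label{th3}
Under the same assumptions, for every $a>0$ problem \eqref{main} has at most one solution with $E_a(u)\le0$. In particular, the positive normalized minimizer of $E_a$ is unique for all
\[
a\ge a_*:=\inf_{\|u\|_2=1}\frac{2\int(|\nabla u|^2+Pu^2)}{D(u)} .
\]
\end{Thm}

\begin{Rem}
For $P=0$, $a=16\pi$ and the Dirichlet potential, $E_a$ is the functional of \cite{FeS}. Theorem \ref{th3} thus proves their conjecture for domains with a centre and nonpositive minimal energy. We do not settle the whole conjecture: traps without a centre, and the range $a<a_*$ for $N=3$, remain open. Convexity cannot be dropped, as the dumbbell in \cite{FeS} shows.
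\end{Rem}

We now describe the method and its sources. Donsker and Varadhan \cite{DV} identified the Pekar energy with the free energy of a self-attracting Brownian path. Mukherjee and Varadhan \cite{MV} wrote such an attraction as a mixture of Gaussian weights. We use the logarithms of the Gaussian parameters as new variables. Their joint law is log-concave by the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. That theorem was combined with Gaussian mixtures in \cite{ENT}, and applied to linear Dirichlet eigenvalues in \cite{FP}.

The main new step is to bring \emph{every} positive solution, not only a minimizer, within reach of this convexity. A solution yields a measure whose density with respect to the Gibbs measure has a small logarithmic gradient. Convexity, first in the positions and then in the new variables, forces all such measures to be close. Related arguments are the two-scale method of \cite{OR} and the link between functional inequalities and mean-field critical points in \cite{DGPS}.

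For $N=3$ the number of Gaussian factors has to be frozen. We do this by placing two solutions on one random graph of degree at most three. The underlying correspondence between fixed point equations and Gibbs measures on trees is classical; see \cite{LZ} and the references there.

Section \ref{s2} contains two estimates for log-concave measures. Theorem \ref{th1} is proved in Section \ref{s3}. Section \ref{s4} constructs the random graphs, and Section \ref{s5} proves Theorems \ref{th2} and \ref{th3}. Known results, labelled (A1)--(A6), and some basic estimates are collected in the appendices.

We write $H=-\Delta+P$ with Dirichlet conditions, $\Ent(\PP|\QQ)=\int\log\frac{d\PP}{d\QQ}\,d\PP$ and $\hat f(\xi)=\int e^{i\xi\cdot x}f$. By $(P)$ we have $0\in\Omega$ and $P\ge c|x|-C$ on $\Omega$. Hence $H$ has compact resolvent, and the direct method gives a positive normalized minimizer of $E_a$ for each $a$.

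\section{Some estimates for log-concave measures}\label{s2}

The first lemma is a quantitative (B)-theorem. Its proof follows \cite{CFM}, with a general group as in \cite{BC}. The group $\Gamma$ acts componentwise on $\R^M=\R^N\times\dots\times\R^N$.

\begin{Lem}\label{B}
Let $Y_s=e^{sA}Y_0$, where $Y_0:\R^M\to\R^{M'}$ is linear and $A$ is diagonal. Let $U:\R\times\R^M\to(-\infty,\infty]$ be convex and lower semicontinuous. Suppose that $|Y_sz|$ and $U(s,z)$ are $\Gamma$-invariant in $z$, and that for each $s$ there is $\phi(s)\in\R$ for which
\[
\QQ_s=\exp\big(\phi(s)-\tfrac12|Y_sz|^2-U(s,z)\big)dz
\]
is a probability measure. Let $\Psi$ be smooth, bounded and $\ell$-Lipschitz, and put $m(s)=\E_{\QQ_s}\Psi(Y_sz)$. Then $\phi$ is convex, and
\begin{align}
\log\E_{\QQ_s}e^{\sigma(\Psi(Y_sz)-m(s))}&\le\tfrac12\ell^2\sigma^2\qquad(\sigma\in\R),\label{B1}\\
|m(s_1)-m(s_0)|^2&\le\tfrac12\ell^2(s_1-s_0)\big(\phi'(s_1)-\phi'(s_0)\big),\label{B2}
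\end{align}
whenever $\phi$ is differentiable at $s_0$ and $s_1$.
\end{Lem}

\begin{proof}
Append the coordinates $\epsilon z$ to $Y_sz$. Then approximate $U$ by its Lipschitz inf-convolutions and mollify radially. The conclusions pass to the limit, so we may assume that $Y_s$ is injective and that $U$ is smooth with bounded derivatives.

Fix $s$ and choose linear coordinates in which $|Y_sz|=|z|$. In them $\Gamma$ acts orthogonally, with no nonzero fixed vector. Put $\mathcal V=\frac12|Y_sz|^2+U$. Since $\nabla_z^2\mathcal V\ge I$, (A2) gives \eqref{B1}.

Let $g=\partial_s\mathcal V-\E\partial_s\mathcal V$ and $\mathcal L=\Delta-\nabla\mathcal V\cdot\nabla$. Then
\[
\phi''=\E\partial_s^2\mathcal V-\E g^2,\qquad m'=\E[\nabla\Psi\cdot AY_sz]-\E[\Psi g].
\]
By (A3) there are $\chi_j\in C_c^\infty$ with $\mathcal L\chi_j\to g$ in $L^2(\QQ_s)$. Averaging over $\Gamma$, we may take $\chi_j$ invariant. Put $\xi=\nabla\chi_j$. The vector $\E\xi$ is fixed by $\Gamma$, so it is zero, and (A2) gives $\E|\nabla\xi|^2\ge\E|\xi|^2=\E|Y_s\xi|^2$.

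Integration by parts gives $\E[g\mathcal L\chi_j]=-\E[\nabla g\cdot\xi]$ and $\E(\mathcal L\chi_j)^2=\E[|\nabla\xi|^2+\nabla_z^2\mathcal V(\xi,\xi)]$. Hence, as $j\to\infty$,
\[
\phi''=\E\big[\partial_s^2\mathcal V+2\nabla\partial_s\mathcal V\cdot\xi+\nabla_z^2\mathcal V(\xi,\xi)+|\nabla\xi|^2\big]+o(1).
\]
The contribution of $U$ is nonnegative by joint convexity. The quadratic part of $\mathcal V$ contributes $2|AY_sz|^2+4AY_sz\cdot Y_s\xi+|Y_s\xi|^2$. Therefore
\[
\phi''\ge2\E|AY_sz+Y_s\xi|^2+o(1),\qquad m'=\E[\nabla\Psi\cdot(AY_sz+Y_s\xi)]+o(1).
\]
Thus $\phi''\ge0$ and $|m'|^2\le\frac12\ell^2\phi''$. Integration gives \eqref{B2}.
\end{proof}

Next let $K\subset\overline{B_R}\subset\R^N$ be a convex body. Let $J(t,x)$ be continuous, and convex in $x\in K^n$, and let $F\in C^1(K^n)$ be positive. Define
\begin{equation}\label{def}
\phi(t)=-\log\int_{K^n}e^{-J(t,x)}dx,\qquad \QQ_t=e^{\phi(t)-J(t,x)}dx,\qquad \PP_t=\frac{F\,\QQ_t}{\E_{\QQ_t}F}.
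\end{equation}

\begin{Lem}\label{ent}
For all $t,t'$,
\begin{align}
\Ent(\PP_t|\QQ_t)&\le2R\sum_k\E_{\PP_t}|\nabla_{x_k}\log F|,\label{E1}\\
\phi(t')-\phi(t)&\le\E_{\PP_t}[J(t',x)-J(t,x)]+\Ent(\PP_t|\QQ_t).\label{E2}
\end{align}
\end{Lem}

\begin{proof}
We argue as in \cite{BoL}. Write $\PP_t=e^g\QQ_t$ and
\[
g_s(z)=\max\{g(x):z=(1-s)x+sy,\ x,y\in K^n\}.
\]
By (A1), $\int e^{g_s}d\QQ_t\ge(\int e^{g/(1-s)}d\QQ_t)^{1-s}=1+s\Ent(\PP_t|\QQ_t)+o(s)$. Since $x-z=s(x-y)$, we also have $g_s\le g+2Rs\sum_k|\nabla_{x_k}g|+o(s)$ uniformly. This proves \eqref{E1}. Inequality \eqref{E2} is (A4) applied to $J(t,\cdot)-J(t',\cdot)$.
\end{proof}

\section{The proof of Theorem \ref{th1}}\label{s3}

In this section $N=2$. Put $b=a/8\pi$, $V(y)=b\log|y|^2$ and $V_\delta(y)=b\log(\delta+|y|^2)$. The equation and the energy become
\[
(H+V*u^2)u=\mu u,\qquad E_a(v)=\langle v,Hv\rangle+\tfrac12\int(V*v^2)v^2 .
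\]

Fix $R\ge1$, $T>0$ and $n\ge2$. Set $\delta=e^{-R}$, $h=T/n$ and $K=\overline{\Omega\cap B_R}$. For $x=(x_0,\dots,x_n)\in K^{n+1}$ let
\[
Yx=\Big(\frac{x_k-x_{k-1}}{\sqrt{2h}}\Big)_{k=1}^n,\qquad L_x=\frac1n\sum_{k=1}^n\delta_{x_k},\qquad J_0(x)=\tfrac12|Yx|^2+h\sum_{k=1}^nP(x_k).
\]
Our Gibbs measure is the probability measure
\[
\QQ\propto\exp\Big(-J_0-\frac T2\int(V_\delta*L_x)\,dL_x\Big)dx\propto e^{-J_0}\prod_er_e^{-\beta}\,dx .
\]
Here $e$ runs over the pairs $1\le k<l\le n$, $r_e=\delta+|x_k-x_l|^2$ and $\beta=bT/n^2$. It is the $x$-marginal of the probability measure proportional to $e^{-J}dt\,dx$, where
\[
J(t,x)=J_0(x)+\sum_e\big(e^{t_e}r_e-\beta t_e\big),\qquad t_e\in\R .
\]
We use the notation \eqref{def} for this $J$. Lemma \ref{B} applies along every line in the $t$-space, with the Gaussian coordinates $Yx$ and $\sqrt2e^{t_e/2}(x_k-x_l)$. So $\phi(t)-\delta\sum e^{t_e}$ is convex, and $\nabla^2\phi>0$.

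\begin{Lem}\label{L31}
Let $\PP=F\QQ$ be a probability measure with $F>0$ of class $C^1$. Put $I=2R\sum_k\E_\PP|\nabla_{x_k}\log F|$ and $\Lambda=\log(1+4R^2/\delta)$. For $0<\epsilon\le1/\Lambda$,
\[
\Ent(\PP|\QQ)\le(1+\epsilon^{-1})I+\epsilon\Lambda^2bT .
\]
\end{Lem}

\begin{proof}
Extend $\PP$ to the measure proportional to $Fe^{-J}dt\,dx$, with expectation $\E$. Under both extended measures, the variables $g_e=e^{t_e}r_e$ are independent Gamma variables of mean $\beta$, independent of $x$. Let $p$ and $q\propto e^{-\phi}$ be the two $t$-marginals. By the chain rule and \eqref{E1},
\[
\Ent(\PP|\QQ)=\E\Ent(\PP_t|\QQ_t)+\Ent(p|q),\qquad \E\Ent(\PP_t|\QQ_t)\le I .
\]

Let $t\mapsto t+\zeta(t)$ be the Knothe map (A5) from $p$ to $q$. We have $t_e=\log g_e-\log r_e$ with $\log r_e\in[\log\delta,\log\delta+\Lambda]$. Hence, under either measure, the distribution function of $t_e$ given the preceding coordinates lies between those of $\log g_e-\log\delta$ and $\log g_e-\log\delta-\Lambda$. It follows that $|\zeta_e|\le\Lambda$.

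Since $p(t)=q(t+\zeta)\prod_e(1+\partial_e\zeta_e)$ and $\phi$ is convex,
\[
\log\frac pq\le\phi(t)-\phi(t+\zeta)+\sum_e\partial_e\zeta_e\le\frac{\phi(t-\epsilon\zeta)-\phi(t)}\epsilon+\sum_e\partial_e\zeta_e .
\]
As $\zeta$ is bounded, $\partial_e\zeta_e>-1$ and $\nabla p\in L^1$, we may integrate by parts and get $\E\partial_e\zeta_e=\E[\zeta_e(g_e-\beta)]$. With \eqref{E2} this yields
\[
\Ent(p|q)\le\frac I\epsilon+\frac1\epsilon\s\E\sum_e\big(e^{-\epsilon\zeta_e}-1+\epsilon\zeta_e\big)g_e\le\frac I\epsilon+\epsilon\Lambda^2\sum_e\beta .
\]
Finally, $\sum_e\beta\le bT$.
\end{proof}

\begin{Lem}\label{L32}
Let $\Psi=\Psi(Yx)$, where $\Psi$ is smooth, bounded and $\ell$-Lipschitz, and its Hessian has operator norm at most $\kappa$. Then
\[
\log\E_\QQ e^{\sigma(\Psi-\E_\QQ\Psi)}\le7\ell^2\sigma^2\qquad\text{for }|\sigma|\le1/(4\kappa).
\]
\end{Lem}

\begin{proof}
Let $\Psi_0$ be the $\Gamma$-average of $\Psi$, and $\Psi_1=\Psi-\Psi_0$. Each $\QQ_t$ is invariant, so $\E_{\QQ_t}\Psi_1=0$. Then \eqref{B1} gives $\log\E_\QQ e^{\sigma\Psi_1}\le2\ell^2\sigma^2$.

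For $|\sigma|\le1/(2\kappa)$ the function $\frac14|Yx|^2-\sigma\Psi_0$ is convex and invariant. Thus Lemma \ref{B} applies to $J-\sigma\Psi_0$, with $Y/\sqrt2$ in place of $Y$. Let $\tilde\phi(t)$ be the corresponding function \eqref{def}, and $m(t)$ the conditional mean of $\Psi_0$ given $t$.

By \eqref{B1}, the conditional variance of $\Psi_0$ is at most $2\ell^2$. By \eqref{B2}, $|\zeta\cdot\nabla m|^2\le\ell^2\nabla^2\tilde\phi(\zeta,\zeta)$ for all $\zeta$, so (A2) gives $\operatorname{Var}m\le\ell^2$. The total variance, which is $\partial_\sigma^2\log\E_\QQ e^{\sigma\Psi_0}$, is therefore at most $3\ell^2$. Integrate twice, and combine the bounds for $\Psi_0$ and $\Psi_1$ by the Cauchy--Schwarz inequality.
\end{proof}

Call $W\in C(\R^2)$ admissible if $-C\le W\le C\log(2+|x|)$. Let $\mu_W$ be the lowest eigenvalue of $H+W$, and $v_W$ its positive normalized eigenfunction. If $u$ solves \eqref{main}, then $W_0=V*u^2$ is admissible and $C^1$, and $u=v_{W_0}$.

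For $\xi,\eta\in\R^2$ and $\tau>0$ set
\[
\mathcal O(W)=\big\langle v_W,\ e^{i\xi\cdot x}S\,e^{i\eta\cdot x}S\,e^{-i(\xi+\eta)\cdot x}v_W\big\rangle,\qquad S=e^{-\tau(H+W-\mu_W)} .
\]

\begin{Prop}\label{key}
There is $c=c(\xi,\eta,\tau)>0$ such that, for every solution $u$ of \eqref{main} and every admissible $W$,
\begin{equation}\label{stab}
E_a(v_W)-E_a(u)\ge c\,|\mathcal O(W)-\mathcal O(W_0)|^2 .
\end{equation}
\end{Prop}

\begin{proof}
Let $\PP^W=Z_W^{-1}\exp(-J_0-T\int W\,dL_x)dx$, normalized to be a probability measure. We take $T/2\tau$ and $k=\tau/h$ to be integers, and let $\Psi$ be the real or imaginary part of
\[
\sum_{0\le j<T/2\tau}\exp i\big(\xi\cdot x_{2jk}+\eta\cdot x_{(2j+1)k}-(\xi+\eta)\cdot x_{(2j+2)k}\big).
\]
The summands depend on disjoint blocks of $Yx$, through linear maps of norm $\sqrt{2\tau}$. So Lemma \ref{L32} applies with $\ell^2\le CT$ and $\kappa\le C$, where $C=C(\xi,\eta,\tau)$.

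\smallskip
\noindent\textbf{Step 1: limits.} We let $n\to\infty$, then $T\to\infty$, then $R\to\infty$. A subscript $R$ refers to the Dirichlet problem in $\Omega\cap B_R$. In the first two limits, the Feynman--Kac formula (A6) and the spectral gap give the following:
\begin{itemize}
\item $L_x\to v_{W,R}^2\,dx$ weakly, in $\PP^W$-probability;
\item $\frac{2\tau}T\E_{\PP^W}\Psi$ tends to the real or imaginary part of $\mathcal O_R(W)$;
\item $T^{-1}\log(Z_{W_0}/Z_W)\to\mu_{W,R}-\mu_{W_0,R}$.
\end{itemize}
Let $E^\delta$ be $E_a$ with $V$ replaced by $V_\delta$. From the explicit densities we obtain
\begin{equation}\label{diff}
T^{-1}\big[\Ent(\PP^W|\QQ)-\Ent(\PP^{W_0}|\QQ)\big]\to E^\delta(v_{W,R})-E^\delta(v_{W_0,R}).
\end{equation}

By (A6), $v_W$ decays faster than any exponential. Cutting it off gives $\mu_{W,R}=\mu_W+O(e^{-R})$, and the spectral gap then gives $\|v_{W,R}-v_W\|_X=O(e^{-R/2})$. The semigroups converge strongly as $R\to\infty$. Hence $E^\delta(v_{W,R})\to E_a(v_W)$ and $\mathcal O_R(W)\to\mathcal O(W)$.

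\smallskip
\noindent\textbf{Step 2: use of the equation.} For $F=d\PP^{W_0}/d\QQ$ we have $\nabla_{x_0}F=0$ and
\[
\nabla_{x_l}\log F=h\,(\nabla V_\delta*L_x-\nabla V*u^2)(x_l),\qquad l\ge1 .
\]
Now $|\nabla V_\delta|\le2b/|y|\in L^{3/2}+L^\infty$ and $\|\nabla V_\delta-\nabla V\|_1\le C\sqrt\delta$. Also $u$ is bounded. So, after the first two limits, the quantity $I/T$ of Lemma \ref{L31} is at most
\[
2R\,\|\nabla V_\delta*v_{W_0,R}^2-\nabla V*u^2\|_\infty=O(Re^{-R/2}).
\]
Since $\Lambda=O(R)$, Lemma \ref{L31} with $\epsilon=e^{-R/4}$ shows that the iterated upper limit of $T^{-1}\Ent(\PP^{W_0}|\QQ)$ is $0$. By \eqref{diff}, that of $T^{-1}\Ent(\PP^W|\QQ)$ is $E_a(v_W)-E_a(u)$. In particular, this difference is nonnegative.

\smallskip
\noindent\textbf{Step 3: conclusion.} By (A4) and Lemma \ref{L32}, for $0<\sigma\le1/C$,
\[
|\E_{\PP^W}\Psi-\E_\QQ\Psi|\le\sigma^{-1}\Ent(\PP^W|\QQ)+CT\sigma .
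\]
Add the same bound for $W_0$, divide by $T$ and pass to the limit:
\[
|\mathcal O(W)-\mathcal O(W_0)|\le C\sigma^{-1}\big(E_a(v_W)-E_a(u)\big)+C\sigma .
\]
As $|\mathcal O|\le1$, we may take for $\sigma$ a small multiple of the left side. This gives \eqref{stab}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
As $\tau\to\infty$, $S$ tends to the projection on $v_W$. With $\rho=v_W^2$ we get
\begin{equation}\label{bisp}
\mathcal O(W)\to\hat\rho(\xi)\hat\rho(\eta)\hat\rho(-\xi-\eta).
\end{equation}
We also note that a smooth function $q$ satisfying $q(\xi)+q(\eta)+q(-\xi-\eta)=0$ and $q(-\xi)=\overline{q(\xi)}$ near $0$ has the form $iz\cdot\xi$ with $z\in\R^2$.

\smallskip
\emph{Uniqueness.} Let $u_0,u_1$ be solutions and $\rho_j=u_j^2$. Apply \eqref{stab} in both directions. The right side of \eqref{bisp} is then the same for $\rho_0$ and $\rho_1$, so $\log(\hat\rho_1/\hat\rho_0)=iz\cdot\xi$ near $0$. By analyticity, $u_1=u_0(\cdot-z)$.

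Hence $\Omega+z=\Omega$, and comparing the two equations shows that $P(\cdot+z)-P$ is constant on $\Omega$. So $P(kz)$ is affine in $k\in\mathbb Z$, and $(P)$ forces $z=0$. Since a minimizer exists, it is the unique solution.

\smallskip
\emph{Nondegeneracy.} Let $\varphi$ be as in \eqref{lin}. The function $W_1=2V*(u\varphi)$ is continuous and bounded, because $\int u\varphi=0$ and $e^{|x|}u\varphi\in L^2$. Put $W^\epsilon=W_0+\epsilon W_1$. By \eqref{lin} and first order perturbation theory, $v=v_{W^\epsilon}=u+\epsilon\varphi+O(\epsilon^2)$ in $X$. Therefore
\begin{align*}
E_a(v)-E_a(u)&=\langle v,(H+W_0-\mu)v\rangle+\tfrac12\int\big(V*(v^2-u^2)\big)(v^2-u^2)\\
&=\epsilon^2\langle\varphi,(H+W_0-\mu)\varphi+W_1u\rangle+O(\epsilon^3)=O(\epsilon^3).
\end{align*}
By \eqref{stab}, $\partial_\epsilon\mathcal O(W^\epsilon)=0$ at $\epsilon=0$ for all $\xi,\eta,\tau$.

Duhamel's formula and the spectral gap show that \eqref{bisp} may be differentiated in $\epsilon$. Hence $\widehat{2u\varphi}/\widehat{u^2}$ is linear near $0$, and $\varphi=z\cdot\nabla u$ for some $z\in\R^2$. Suppose that $z\ne0$. Differentiating the equation and comparing with \eqref{lin}, we see that $z\cdot\nabla P$ is constant in $\Omega$. By $(P)$, $\Omega$ contains no full line parallel to $z$.

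So every such line that meets $\Omega$ also meets $\partial\Omega$. Since $u$ and $z\cdot\nabla u$ belong to $H^1_0(\Omega)$, both tend to zero at the boundary point along almost every such line. For almost every such line the convex boundary is twice differentiable at that point, so there is an interior disc which the line enters. This contradicts Hopf's lemma. Thus $\varphi=0$.
\end{proof}

\section{Positive solutions and random graphs}\label{s4}

From now on $N=3$, and $(P)$ and $(\tilde P)$ hold. Let $H_1=H_2=H$. Let $H_3$ be $-\Delta$ on $\R^3$ or $-\Delta_\Omega$, according to the choice of $\psi$. Denote their heat kernels by $p_i$. For $t\in\R$ and $x,y\in\Omega$ write
\[
\tau=e^t,\qquad J_i(t,x,y)=-\log\big(\tau p_i(\tau,x,y)\big).
\]
By (A1) and (A6), $J_i$ is convex in $(x,y)$.

Let $w$ solve \eqref{free}. Put
\[
u_1=u_2=w/\sqrt2,\quad u_3=\psi_w,\quad f_i=\prod_{j\ne i}u_j,\quad \lambda_1=\lambda_2=\lambda,\quad\lambda_3=0 .
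\]
Then $(H_i+\lambda_i)u_i=f_i$. With $k_i=e^{-J_i-\lambda_i\tau}$, this reads $u_i(x)=\iint k_i(t,x,y)f_i(y)\,dy\,dt$. Hence
\[
\pi_i=Z^{-1}f_i(x)k_i(t,x,y)f_i(y)\,dt\,dx\,dy,\qquad Z=\int u_1u_2u_3=\tfrac12D(w),
\]
are probability measures. All their spatial marginals equal $Z^{-1}u_1u_2u_3$. For $i=1,2$,
\begin{equation}\label{theta}
\int\lambda\tau\,d\pi_i=\lambda Z^{-1}\langle f_i,(H+\lambda)^{-2}f_i\rangle=\lambda\|w\|_2^2/D(w)=:\theta .
\end{equation}
For large $R$ let $K=\{x\in\Omega:|x|\le R,\ \operatorname{dist}(x,\partial\Omega)\ge e^{-R}\}$. This is an invariant convex body.

We need a lemma on random matchings. For even $n$ and a positive kernel $\kappa$ define
\[
h_\kappa(x_1,\dots,x_n)=\frac1{n!}\sum_{\sigma\in S_n}\prod_{j=1}^{n/2}\kappa(x_{\sigma(2j-1)},x_{\sigma(2j)}).
\]
A \emph{$\kappa$-matching} of $x$ is the set of edges $e=(\sigma(2j-1),\sigma(2j))$, where $\sigma$ is drawn with probability proportional to its term in this sum. For $e=(k,l)$ we write $x_e=(x_k,x_l)$.

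\begin{Lem}\label{match}
Let $\rho$ be a probability measure on a compact metric space. Let $\kappa>0$ be continuous and symmetric, with $\int\kappa(x,y)d\rho(y)=1$ for all $x$. Suppose that the empirical measures of $x=x^{(n)}$ converge to $\rho$. Then, for a $\kappa$-matching of $x$ and every continuous $g$,
\[
\frac2n\E\sum_eg(x_e)\to\iint g\kappa\,d\rho\,d\rho .
\]
\end{Lem}

\begin{proof}
Fix $s\in\R$ and $\epsilon>0$, and let $\kappa'=\kappa e^{sg}$. Divide the space into $m$ cells with $\rho$-null boundaries, so that $\log\kappa$ and $\log\kappa'$ oscillate by at most $\epsilon$ on products of cells.

Draw $n$ independent points from the empirical measure $L_x$. With probability at least $(n+1)^{-m}$ they have the same cell counts as $x$. On this event their cells form a uniform rearrangement of those of $x$. So
\[
h_{\kappa'}(x)\le(n+1)^me^{\epsilon n}\Big(\iint\kappa'\,dL_xdL_x\Big)^{n/2}.
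\]

Next, $h_\kappa\rho^{\otimes n}$ is the law of a random rearrangement of $n/2$ independent pairs with law $\kappa\,\rho\otimes\rho$. Under it the empirical measure tends to $\rho$ in probability, while $\{h_\kappa<\frac12\}$ has probability at most $\frac12$. Thus there are $y^{(n)}$ with empirical measures tending to $\rho$ and $h_\kappa(y^{(n)})\ge\frac12$. After reordering, $x_k$ and $y_k$ share a cell for all but $o(n)$ indices. Hence $\log h_\kappa(x)\ge-\epsilon n-o(n)$.

By Jensen's inequality, $s\E\sum_eg(x_e)\le\log(h_{\kappa'}/h_\kappa)$. Therefore
\[
\limsup_n\ s\,\frac2n\E\sum_eg(x_e)\le\log\iint\kappa e^{sg}d\rho\,d\rho .
\]
Divide by $|s|$ and let $s\to0^\pm$.
\end{proof}

Now let $(w^0,\lambda^0)$ and $(w^1,\lambda^1)$ be two solutions of \eqref{free}. A superscript $j\in\{0,1\}$ indicates the solution.

By a graph $\mathcal G$ we mean three partial matchings $\mathcal E_1,\mathcal E_2,\mathcal E_3$ of $\{1,\dots,n\}$, with disjoint union $\mathcal E$. For $e\in\mathcal E_i$ put $J_e=J_i$ and $\lambda_e=\lambda_i$, and define
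\begin{equation}\label{J}
J(t,x)=\sum_{e\in\mathcal E}J_e(t_e,x_e),\qquad t\in\R^{\mathcal E},\ x\in K^n .
\end{equation}
The functions $\Theta_i$ below are those of Lemma \ref{basic}.

\begin{Prop}\label{plant}
For each large integer $R$ there are an even $n=n(R)$, a random graph $\mathcal G$ and, given $\mathcal G$, probability measures
\[
\PP^j=F^j(x)\exp\Big(-J(t,x)-\sum_e\lambda^j_ee^{t_e}\Big)dt\,dx\qquad(j=0,1)
\]
on $[-R,R]^{\mathcal E}\times K^n$, with $F^j>0$ of class $C^1$. They have the following properties as $R\to\infty$, where $\E$ averages over both $\mathcal G$ and $\PP^j$.

\textup{(a)} $\frac Rn\E\sum_k|\nabla_{x_k}\log F^j|\to0$.

\textup{(b)} The measures $\frac2n\E\sum_{e\in\mathcal E_i}\delta_{(t_e,x_e)}$ converge weakly to $\pi_i^j$ on $\R\times\Omega^2$. The integrals of $e^{|t|/4}+\Theta_i^{10/9}$ against them remain bounded.
\end{Prop}

\begin{proof}
Fix $R$. We work with pairs $\bx=(x^0,x^1)\in K^2$, and put $\mathbf u_i=u_i^0\otimes u_i^1$ and $\mathbf f_i=f_i^0\otimes f_i^1$. Let $\rho=\mathbf Z^{-1}\mathbf u_1\mathbf u_2\mathbf u_3\,d\bx$ be normalized on $K^2$. Define
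\[
G_i(\bx,\by)=\prod_{j=0,1}\int_{-R}^Rk_i^j(t,x^j,y^j)dt,\qquad b_i=\mathbf u_i-\int_{K^2}G_i(\cdot,\by)\mathbf f_i(\by)d\by>0,
\]
\[
\tilde G_i=G_i+\frac{b_i\otimes b_i}{\int_{K^2}b_i\mathbf f_i},\qquad\kappa_i=\frac{\mathbf Z\,\tilde G_i}{\mathbf u_i\otimes\mathbf u_i}.
\]
The kernel $\kappa_i$ is positive, symmetric and $C^1$, and $\int\kappa_i(\bx,\by)d\rho(\by)=1$.

Draw $\bx_1,\dots,\bx_n$ independently from $\rho$. Given these points, draw independently a $\kappa_i$-matching for each $i$. Keep each of its edges independently with probability $(G_i/\tilde G_i)(\bx_e)$, and delete it otherwise. To each kept edge attach $(t_e^0,t_e^1)\in[-R,R]^2$ with density $\prod_jk_i^j(t_e^j,x^j_e)/G_i(\bx_e)$. The kept edges form $\mathcal E_i$, and we let $\mathcal G$ also record the deleted ones.

Every vertex lies on exactly one edge of each full matching, so the factors $\mathbf u_i$ cancel. Hence, given $\mathcal G$, the density of all the variables is proportional to
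\[
F\prod_{j=0,1}\prod_i\prod_{e\in\mathcal E_i}k_i^j(t_e^j,x_e^j),\qquad 
F=\prod_i\Big(h_{\kappa_i}(\bx_1,\dots,\bx_n)^{-1}\prod_{k\text{ not covered by }\mathcal E_i}b_i(\bx_k)\Big).
\]
Let $\PP^j$ be the marginal of $(t^j,x^j)$. It has the stated form, and $\nabla\log F^j$ is a conditional expectation of $\nabla_{x^j}\log F$. So it suffices to prove (a) for $F$.

We first claim that $\frac1n\sum_k|\nabla_{\bx_k}\log h_{\kappa_i}|\to0$ almost surely as $n\to\infty$. Choose unit vectors $\xi_k$ in the directions of these gradients. Along a subsequence, the empirical measure of the pairs $(\bx_k,\xi_k)$ tends to a measure $\rho'$ with first marginal $\rho$. Apply Lemma \ref{match} to these pairs, with
\[
g=\xi\cdot\nabla_\bx\log\kappa_i(\bx,\by)+\xi'\cdot\nabla_\by\log\kappa_i(\bx,\by).
\]
Then $\E\sum_eg$ is the sum to be estimated, and
\[
\iint g\kappa_i\,d\rho'd\rho'=2\int\xi\cdot\nabla_\bx\Big(\int\kappa_i(\bx,\by)d\rho(\by)\Big)d\rho'=0 .
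\]
This proves the claim. By boundedness, it also holds in expectation.

Applying Lemma \ref{match} to the deleted edges, and then Lemma \ref{basic}(ii), we find
\[
\limsup_{n\to\infty}\frac1n\E\sum_k|\nabla_{\bx_k}\log F|\le\mathbf Z^{-1}\sum_i\int_{K^2}\mathbf f_i|\nabla b_i|=O(e^{-cR}).
\]
Here we used $b_i=r_i^0\otimes u_i^1+(u_i^0-r_i^0)\otimes r_i^1$, with $r_i$ as in Lemma \ref{basic}, and $\mathbf Z\to Z^0Z^1$.

By Lemma \ref{match} again, the mean empirical measure of the variables on the edges of $\mathcal E_i$ tends, as $n\to\infty$, to $Z^0Z^1\mathbf Z^{-1}\pi_i^0\otimes\pi_i^1$ restricted to $([-R,R]\times K^2)^2$. In view of Lemma \ref{basic}(i), both (a) and (b) hold if $n(R)$ grows fast enough.
\end{proof}

\section{Uniqueness in dimension three}\label{s5}

We use the notation \eqref{def} for the function \eqref{J}. For a smooth, bounded, $1$-Lipschitz function $g$ on $\R^3$ put
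\[
\mathcal O_g(t,x,y)=\int_\Omega g\Big(\frac{z-x}{\sqrt\tau}\Big)\frac{p_1(\tau/2,x,z)\,p_1(\tau/2,z,y)}{p_1(\tau,x,y)}\,dz .
\]
This function is bounded and continuous.

\begin{Lem}\label{L51}
For every graph, $\phi$ is convex on $\R^{\mathcal E}$. Let $\Psi_t(x)=\sum_{e\in\mathcal E_1}c_e\mathcal O_g(t_e,x_e)$ with constants $|c_e|\le1$, and let $m(t)=\E_{\QQ_t}\Psi_t$. Then
\[
|m(t')-m(t)|^2\le n\,(t'-t)\cdot\big(\nabla\phi(t')-\nabla\phi(t)\big),\qquad |\E_{\PP_t}\Psi_t-m(t)|^2\le n\Ent(\PP_t|\QQ_t).
\]
\end{Lem}

\begin{proof}
Replace each heat kernel by its approximation (A6) with an even number $L$ of steps, and restrict $t$ to a line. On an edge with path $z_0,\dots,z_L$ we take the Gaussian coordinates $\sqrt{L/2\tau_e}\,(z_l-z_{l-1})$. If $e\notin\mathcal E_3$, we also take $\sqrt{2\tau_e/L}\,B^{1/2}z_l$.

The rest of the exponent consists of the terms $L^{-1}e^{t_e}P_0(z_l)$, linear functions of $t$, and convex constraints. By $(\tilde P)$ it is jointly convex and invariant, so Lemma \ref{B} applies. The function $\sum_ec_eg((z_{L/2}-z_0)/\sqrt{\tau_e})$ is a fixed function of the Gaussian coordinates, with $\ell^2\le\sum c_e^2\le n/2$.

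Let $L\to\infty$. By dominated convergence, $\phi$ is convex. It is smooth, so the derivatives of the convex approximations converge, and \eqref{B2} gives the first inequality. From \eqref{B1} and Jensen's inequality conditional on the vertices, $\log\E_{\QQ_t}e^{\sigma(\Psi_t-m)}\le n\sigma^2/4$. With (A4) this gives the second inequality.
\end{proof}

\begin{Prop}\label{comp}
Let $\lambda^0,\lambda^1>0$ and $\alpha=\log(\lambda^1/\lambda^0)$. If $\alpha(\theta^1-\theta^0)\le0$, then $\lambda^0=\lambda^1$ and $w^0=w^1$.
\end{Prop}

\begin{proof}
\textbf{Step 1: a coupling.} Take the objects of Proposition \ref{plant}. Given $\mathcal G$, let $q^j$ be the $t$-marginal of $\PP^j$. Draw $t^0$ from $q^0$, and let $t^1=t^0+\zeta(t^0)$ be its image under the Knothe map to $q^1$. Then draw $x^j$ from $\PP^j$ conditioned on $t^j$, that is, from the measure $\PP^j_{t^j}$ of \eqref{def} with $F=F^j$. Write $z_e^j=(t_e^j,x_e^j)$. By \eqref{E1} and (a),
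\begin{equation}\label{small}
\E\Ent(\PP^j_{t^j}|\QQ_{t^j})=o(n).
\end{equation}
By (b), along a subsequence the measures $\frac2n\E\sum_{e\in\mathcal E_i}\delta_{(z_e^0,z_e^1)}$ converge to couplings $\gamma_i$ of $\pi_i^0$ and $\pi_i^1$.

Put $d_e=1+\partial_e\zeta_e>0$. The component $\zeta_e$ vanishes on the faces $t_e=\pm R$. Integration by parts, for the Knothe map and for its inverse, gives
\[
\E\,\zeta_e\big(\partial_e\log q^1(t^1)-\partial_e\log q^0(t^0)\big)=\E(d_e+d_e^{-1}-2)\ge0 .
\]
Now $-\partial_e\log q^j$ is the conditional mean of $\partial_tJ_e(z_e^j)+\lambda_e^j\tau_e^j$. Hence
\begin{equation}\label{mono}
\E\sum_e\zeta_e\big(\partial_tJ_e(z_e^1)-\partial_tJ_e(z_e^0)\big)+\E\sum_e\zeta_e(\lambda_e^1\tau_e^1-\lambda_e^0\tau_e^0)\le0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: convexity.} Let $\mathcal D=\zeta\cdot(\nabla\phi(t^1)-\nabla\phi(t^0))\ge0$. For $\epsilon>0$, convexity gives
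\[
\epsilon\mathcal D\le\phi(t^1+\epsilon\zeta)-\phi(t^1)+\phi(t^0-\epsilon\zeta)-\phi(t^0).
\]
By \eqref{E2} and \eqref{small},
\[
\E\mathcal D\le\E\sum_e\zeta_e\big(\partial_tJ_e(z_e^1)-\partial_tJ_e(z_e^0)\big)+\E\sum_e\mathcal R_{e,\epsilon}+\frac{o(n)}\epsilon,
\]
where
\[
\mathcal R_{e,\epsilon}=|\zeta_e|\sum_j\sup_{|s|\le\epsilon|\zeta_e|}\big|\partial_tJ_e(t_e^j+s,x_e^j)-\partial_tJ_e(z_e^j)\big| .
\]
As a function of $(z_e^0,z_e^1)$, this tends to zero locally uniformly when $\epsilon\to0$. By Lemma \ref{basic}(i), for $e\in\mathcal E_i$ it is at most $2|\zeta_e|e^{\epsilon|\zeta_e|}\sum_j\Theta_i(z_e^j)$. For small $\epsilon$ this bound is uniformly integrable, by (b) and H\"older's inequality. Since the edge measures are tight, $\limsup_R\frac1n\E\sum_e\mathcal R_{e,\epsilon}\to0$ as $\epsilon\to0$.

We combine this with \eqref{mono}. On $\mathcal E_1\cup\mathcal E_2$ we have $\zeta_e+\alpha=\log(\lambda^1\tau_e^1/\lambda^0\tau_e^0)$, and $\tau_e^j\le\Theta_1(z_e^j)$ is uniformly integrable. Using \eqref{theta} and Fatou's lemma, we obtain
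\[
\limsup_R\frac2n\E\mathcal D+\sum_{i=1,2}\int(\lambda^1\tau^1-\lambda^0\tau^0)\log\frac{\lambda^1\tau^1}{\lambda^0\tau^0}\,d\gamma_i\le2\alpha(\theta^1-\theta^0)\le0 .
\]
All terms on the left are nonnegative. So $\E\mathcal D=o(n)$, and $\lambda^1\tau^1=\lambda^0\tau^0$ holds $\gamma_1$-almost everywhere.

Let $e_0>0$ and $\varphi_0>0$ be the first eigenvalue and normalized eigenfunction of $H$. Under $\pi_1$, the density of $\tau$ is $Z^{-1}\langle f_1,e^{-\tau(H+\lambda)}f_1\rangle\sim ce^{-(e_0+\lambda)\tau}$. Thus the law of $\lambda\tau$ determines $e_0/\lambda$. We conclude that $\lambda^0=\lambda^1$, and that $t^0=t^1$ holds $\gamma_1$-almost everywhere.

\smallskip
\noindent\textbf{Step 3: identification.} Let $\chi\in C_c(\R)$ with $|\chi|\le1$. Given $\mathcal G$ and $t^0$, apply Lemma \ref{L51} with $c_e=\chi(t_e^0)$. By \eqref{small} and $\E\mathcal D=o(n)$,
\[
\E\sum_{e\in\mathcal E_1}\chi(t_e^0)\big(\mathcal O_g(z_e^1)-\mathcal O_g(z_e^0)\big)=o(n).
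\]
In the limit, $\int\chi\,\mathcal O_g\,d\pi_1^0=\int\chi\,\mathcal O_g\,d\pi_1^1$. By continuity, the corresponding spatial integrals agree for each $\tau$ and each $g$.

By linearity we may take $g(y)=e^{i\sqrt\tau\,\xi\cdot y}$. We find that
\[
\frac1{Z^j}\int_\Omega e^{i\xi\cdot z}\big[e^{-\tau H/2}(e^{-i\xi\cdot x}f_1^j)\big](z)\,\big[e^{-\tau H/2}f_1^j\big](z)\,dz
\]
does not depend on $j$. Multiply by $e^{e_0\tau}$ and let $\tau\to\infty$. Then
\[
\frac{\int f_1^j\varphi_0}{Z^j}\ \widehat{f_1^j\varphi_0}(-\xi)\ \widehat{\varphi_0^2}(\xi)
\]
does not depend on $j$ either. The last factor is analytic and equals $1$ at the origin, so it is nonzero on a dense set. Hence $f_1^0=cf_1^1$ with $c>0$, and therefore $w^0=cw^1$. Equation \eqref{free} forces $c=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
By compactness, the infimum
\[
S(\lambda)=\inf_{w\in X\setminus\{0\}}\frac{\langle w,(H+\lambda)w\rangle}{D(w)^{1/2}}
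\]
is attained at a positive function, and a multiple of this function solves \eqref{free}. Proposition \ref{comp} with $\lambda^0=\lambda^1$ gives uniqueness. With $\lambda^0<\lambda^1$ it gives $\theta^0<\theta^1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
By uniqueness, $w_\lambda$ attains $S(\lambda)$, and so $D(w_\lambda)=S^2$. Put $M(\lambda)=\|w_\lambda\|_2^2$. The function $S$ is concave, and $M/S$ is a supergradient. Hence
\[
\frac d{d\lambda}\log\frac{S^2}\lambda=\frac{2\theta-1}\lambda\qquad\text{almost everywhere}.
\]
Since $\theta$ is strictly increasing, $M=\theta\,S^2/\lambda$ is strictly increasing on the interval $\{\theta\ge\frac12\}$.

Let $u$ solve \eqref{main} with $E_a(u)\le0$. Then
\[
\lambda:=-\mu=aD(u)-\langle u,Hu\rangle\ge\tfrac a2D(u)>0 .
\]
Thus $\sqrt a\,u=w_\lambda$, $M(\lambda)=a$ and $\theta(\lambda)=\lambda/(aD(u))\ge\frac12$. These conditions determine $\lambda$, and hence $u$.

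Finally, $D(u)\le C\|\nabla u\|_2$ for normalized $u$, so the infimum defining $a_*$ is attained. Therefore $\min E_a\le0$ for all $a\ge a_*$.
\end{proof}

\appendix

\section{Some known results}

\noindent\textbf{(A1)} (Pr\'ekopa--Leindler; see \cite{BL}.) Let $\QQ$ have a log-concave density, and let $f,g,h\ge0$ satisfy $h((1-s)x+sy)\ge f(x)^{1-s}g(y)^s$ on its support. Then $\int h\,d\QQ\ge(\int f\,d\QQ)^{1-s}(\int g\,d\QQ)^s$. Marginals of log-concave functions are log-concave.

\smallskip
\noindent\textbf{(A2)} (See \cite{BL,BoL}.) If $e^{-\mathcal V}dz$ is a probability measure and $\nabla^2\mathcal V>0$, then $\operatorname{Var}f\le\E\langle(\nabla^2\mathcal V)^{-1}\nabla f,\nabla f\rangle$. If $\nabla^2\mathcal V\ge I$ and $f$ is $\ell$-Lipschitz, then $\log\E e^{f-\E f}\le\ell^2/2$.

\smallskip
\noindent\textbf{(A3)} (See \cite{CFM}.) For such a measure with $\mathcal V$ smooth, $(\Delta-\nabla\mathcal V\cdot\nabla)C_c^\infty$ is dense in the space of mean zero functions in $L^2(e^{-\mathcal V}dz)$.

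\smallskip
\noindent\textbf{(A4)} (Jensen.) $\E_\PP f\le\Ent(\PP|\QQ)+\log\E_\QQ e^f$.

\smallskip
\noindent\textbf{(A5)} (See \cite[Chapter 1]{Vil}.) Let two smooth positive probability densities be given on a cube or on the whole space. The Knothe map matches, one coordinate at a time, the quantiles of their conditional laws. It is triangular, its $e$-th component increases with $t_e$, and it carries the first density to the second. It is a diffeomorphism when the marginal densities are smooth, as they are above.

\smallskip
\noindent\textbf{(A6)} (See \cite{BL,Sim}.) Let $\Omega$ be convex, and let $W$ be continuous and bounded below. The Dirichlet heat kernel of $-\Delta+W$ is given by the Feynman--Kac formula. It is the limit, as $L\to\infty$, of
\[
\int_{\overline\Omega^{L-1}}\prod_{l=1}^L\Big(\frac L{4\pi\tau}\Big)^{N/2}\exp\Big(-\frac L{4\tau}|z_l-z_{l-1}|^2-\frac\tau LW(z_l)\Big)dz,\qquad z_0=x,\ z_L=y .
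\]
These integrals are bounded by $e^{-\tau\inf W}$ times the free kernel, and the associated path measures converge weakly. If $\Omega$ is bounded or $W\to\infty$ in $\Omega$, the lowest eigenvalue is simple and isolated. Its eigenfunction is then $O(e^{-m|x|})$ for every $m$.

\section{Some basic estimates}

We use the notation of Section \ref{s4}.

\begin{Lem}\label{basic}
\textup{(i)} There are continuous functions $\Theta_i$ on $\R\times\Omega^2$, with $\Theta_1=\Theta_2\ge\tau$, such that
\[
|\partial_tJ_i(t+s,x,y)|\le e^{|s|}\Theta_i(t,x,y).
\]
For every solution of \eqref{free} we have $\int(e^{|t|/4}+\Theta_i^{10/9})\,d\pi_i<\infty$.

\textup{(ii)} Let $r_i=u_i-\int_{-R}^R\int_Kk_i(t,\cdot,y)f_i(y)\,dy\,dt$. Then $\int f_i(u_i+|\nabla u_i|)<\infty$, and $\int f_i(|r_i|+|\nabla r_i|)=O(e^{-cR})$ for some $c>0$.
\end{Lem}

\begin{proof}
Put $d(x)=\min\{1,\operatorname{dist}(x,\partial\Omega)\}$. The potential $\psi_w$ is bounded. By (A6), $w=O(e^{-m|x|})$ for all $m$, and hence $-\Delta w\le C$. A quadratic barrier in a slab next to a supporting plane gives $w\le Cd$. Also $f_i\le Cw$. By convexity, $|\{x\in\Omega\cap B_r:d<s\}|\le Cs(1+r)^2$ for $s<1$.

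(i) For the free Laplacian take $\Theta_3=C(1+|x-y|^2/\tau)$. Otherwise, extend the potential of $H_i$ by $+\infty$ outside $\Omega$ and call it $\bar P$. Let $\mathsf b$ be the Brownian bridge on $[0,1]$ associated with $\Delta$, and put
\[
\mathcal N(\sigma,r)=-\log\E\exp\Big(-\sigma\int_0^1r\bar P\big((1-s)x+sy+\mathsf b_s/r\big)ds\Big).
\]
Then $J_i=\frac t2+\frac{|x-y|^2}{4\tau}+\mathcal N(\tau^{3/2},\tau^{-1/2})+\text{const}$.

The function $\mathcal N\ge0$ is concave in $\sigma$ by H\"older's inequality. It is convex in $r$ by (A1), because the integrand is jointly convex in $(r,\mathsf b)$. Let $d_0=\min\{d(x),d(y)\}$. The event $\|\mathsf b\|_\infty<rd_0$ has probability at least $\exp(-C-C(rd_0)^{-2})$, and on it the path stays in $\Omega$. Moreover, $P\le Ce^{C|x|}$ by $(\tilde P)$. So, for $(\sigma,r)$ within a factor $2$ of $(\tau^{3/2},\tau^{-1/2})$,
\[
0\le\mathcal N\le C\big(1+\tau\omega(x)+\tau\omega(y)\big),\qquad\omega=d^{-2}+e^{C|x|}.
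\]
By concavity in $\sigma$ and convexity in $r$, a bound of the same form holds for $|\partial_t[\mathcal N(\tau^{3/2},\tau^{-1/2})]|$. We may therefore take
\[
\Theta_i=C\big(1+|x-y|^2/\tau+\tau\omega(x)+\tau\omega(y)\big).
\]

Each $p_i$ is bounded by the free kernel. Hence $|x-y|^2/\tau$ has all moments under $\pi_i$, and the density of $\tau$ is at most $C\min\{1,\tau^{-3/2}\}$. This density decays exponentially unless $H_i$ is the free Laplacian. Finally, $w^2d^{-9/4}\le Cd^{-1/2}w^{1/4}$ is integrable, so $\omega\in L^{9/8}(\pi_i)$. H\"older's inequality completes the proof of (i).

(ii) With $A=H_i+\lambda_i$ we have
\[
r_i=A^{-1}(f_i1_{K^c})+\Big(\int_0^{e^{-R}}+\int_{e^R}^\infty\Big)e^{-\tau A}(f_i1_K)\,d\tau .
\]
We use Sobolev's inequality, $\|A^{1/2}e^{-\tau A}\|_{2\to2}\le\tau^{-1/2}$ and $\|e^{-\tau A}\|_{1\to2}\le C\tau^{-3/4}$. They give
\[
\|r_i\|_6+\|\nabla r_i\|_2\le C\|A^{1/2}r_i\|_2\le C\|f_i1_{K^c}\|_{6/5}+Ce^{-R/4}=O(e^{-cR}).
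\]
Similarly, $\|u_i\|_6+\|\nabla u_i\|_2<\infty$. Since $f_i\in L^1\cap L^\infty$, (ii) follows.
\end{proof}

\end{document}
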